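\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{boxedminipage}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Editing to a Planar Graph of Given Degrees without Protrusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of deleting vertices and edges from a planar graph so
that each remaining vertex has a prescribed degree. The deleted vertices may
weigh at most~$k_v$, the deleted edges may weigh at most~$k_e$, and together
they may cost at most~$C$. Dabrowski, Golovach, van~'t Hof, Paulusma and
Thilikos showed that this problem has a polynomial kernel for the parameter
$k_v+k_e$, and that the same is true if the remaining graph has to be
connected. We give a short elementary proof of both results. It uses neither
protrusions nor treewidth. One greedy marking step and two reduction rules,
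identical for the two problems, yield kernels with $O((k_v+k_e)^9)$ vertices.
\end{abstract}

\section{Introduction}

A graph modification problem asks whether a few operations, such as vertex
deletions, edge deletions or edge additions, suffice to give a graph some
desired property. General results are available when the property is
hereditary. Lewis and Yannakakis~\cite{LY80} proved that vertex deletion is
{\sf NP}-hard for all non-trivial hereditary properties, and Cai~\cite{Cai96}
proved fixed-parameter tractability in the number~$k$ of operations when there
are finitely many forbidden induced subgraphs.

Having prescribed degrees is not a hereditary property. Its parameterized
study goes back to Moser and Thilikos~\cite{MT09} and to Mathieson and
Szeider~\cite{MS12}. The latter authors showed that the problem is
${\sf W}[1]$-hard for the parameter~$k$ once vertices may be deleted. When only
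deletions are allowed, they found a kernel of size polynomial in~$k$ and the
largest prescribed degree. Golovach obtained kernelization lower
bounds~\cite{Gol15} and considered the extra requirement of
connectivity~\cite{Gol14}. Dabrowski, Golovach, van~'t Hof, Paulusma and
Thilikos~\cite{DGHPT17} then turned to planar graphs, where they introduced the
following problem with \emph{weights}~$w$ and \emph{costs}~$c$.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Deletion to a Planar Graph of Given Degrees (DPGGD)}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & A planar graph $G=(V,E)$, target degrees
$\delta\colon V\to\mathbb{N}_0$, positive weights
$w\colon V\cup E\to\mathbb{N}$, costs $c\colon V\cup E\to\mathbb{N}_0$ and
integer budgets $k_v,k_e,C$.\\
\textit{Question:} & Are there $U\subseteq V$ and $D\subseteq E$ with
$w(U)\le k_v$, $w(D)\le k_e$ and $c(U\cup D)\le C$ such that every vertex~$v$
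of $G-U-D$ has degree~$\delta(v)$ in that graph?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
In the connected variant, DCPGGD, the graph $G-U-D$ must also be connected.

Dabrowski et al.\ observed that both problems are {\sf NP}-complete. Their main
results are that both have polynomial kernels for the parameter $k=k_v+k_e$,
with no restriction on $\delta$, $c$ or~$C$. Their proof, which is the only one
we know of, first transforms a yes-instance into one with a small
$2$-dominating set. It then takes a protrusion decomposition, as provided by
Bodlaender et al.~\cite{BFLPST16}, and finds candidates for deletion by dynamic
programming over a tree decomposition of each protrusion. The rest of the
graph is reduced by a separate list of rules for each problem. The degree of
the resulting polynomial depends on the constant in the protrusion
decomposition.

\medskip
\noindent
{\bf Our Results.}
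We prove both kernelization theorems by one short argument, which gives
kernels with $O(k^9)$ vertices. Orient the graph so that all out-degrees are at
most~$3$. A deleted vertex may have many neighbours, but it has at most three
out-neighbours. So, with at most~$4k$ exceptions, each vertex reaches its target
degree by losing out-neighbours only, which is a condition on at most three
vertices. A sunflower-type count then produces a set~$X$ of $O(k^4)$ vertices
such that \emph{every solution either deletes a component of $G-X$ entirely or
does not touch it}. After this it is enough to discard repeated components and
to contract repeated vertices in the components that are too heavy to delete.
Neither step needs to be changed for the connected variant.

Several ingredients come from earlier work. The count is the one used by
Fafianie and Kratsch~\cite{FK15} for \textsc{$d$-Hitting Set}; it descends from
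the sunflowers of Erd\H{o}s and Rado~\cite{ER60} and the flowers of H{\aa}stad,
Jukna and Pudl\'ak~\cite{HJP95}. Sunflowers formed by small parts of
neighbourhoods appear, for example, in the kernels of Koana, Komusiewicz and
Sommer~\cite{KKS21}. The set~$X$ is similar in spirit to a domination
core~\cite{DK09,Drange16}, and the components of $G-X$ behave like the regions
of vertices of correct degree in~\cite{MS12,MT09}. Removing and contracting
twins, protecting elements by large weights and counting by Euler's formula all
occur in~\cite{DGHPT17}. Our contribution is to obtain~$X$ from an orientation
and to show that two rules then suffice.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, so parallel edges created by a contraction are
merged. We write $N(v)$ for the set of neighbours of a vertex~$v$ and $d(v)$ for
its degree. For a vertex set~$K$, the set $N(K)$ consists of the vertices
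outside~$K$ with a neighbour in~$K$, and we call~$K$ \emph{connected} if it
induces a connected subgraph. For an edge set~$D$, let $V(D)$ be the set of its
end-vertices and let $d_D(v)$ be the number of its edges at~$v$. The weight or
cost of a set is the sum over its elements. Nothing below depends on whether the
empty graph counts as connected.

By Euler's formula, an $n$-vertex planar graph has at most~$3n$ edges, and at
most~$2n$ if it is bipartite. We use two standard consequences and include
their proofs. For the first, see also Chrobak and Eppstein~\cite{CE91}.

\begin{lemma}\label{lem:orient}
A planar graph can be oriented in polynomial time so that every vertex has
out-degree at most~$3$.
\end{lemma}

\begin{proof}
Any $m$ edges have at least $m/3$ end-vertices. Take three copies of each
vertex. By Hall's theorem, there is a matching that assigns to every edge its
own copy of one of its ends. Compute such a matching and direct each edge away
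from that end.\qed
\end{proof}

\begin{lemma}\label{lem:euler}
Let~$X$ be a set of vertices of a planar graph~$G$, let $K_1,\ldots,K_m$ be
disjoint connected vertex sets of $G-X$, and let $S_j=N(K_j)\cap X$. Then
\begin{enumerate}[(i)]
\item at most $2|X|$ indices~$j$ have $|S_j|\ge3$, and the sum of~$|S_j|$ over
these indices is at most $6|X|$;
\item there are at most $6|X|+1$ distinct sets among $S_1,\ldots,S_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract each~$K_j$ to a vertex and consider the planar bipartite graph between
these vertices and~$X$. If~$p$ is the number of indices in~(i) and~$q$ is the
sum, then $3p\le q\le2(p+|X|)$, which gives~(i). For each two-element set among
the~$S_j$, take one contracted vertex with this neighbourhood and replace it by
an edge. These edges form a planar graph on~$X$, so there are at most $3|X|$ of
them. At most $|X|+1$ sets have fewer than two elements, and~(ii) follows.\qed
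\end{proof}

\noindent
{\bf Parameterized Complexity.}
A problem with parameter~$k$ has a \emph{polynomial kernel} if each instance can
be turned, in polynomial time, into an equivalent instance of the same problem
whose encoding length and parameter are bounded by a polynomial in~$k$. An
algorithm that happens to solve the instance outputs a fixed yes- or
no-instance.

Even on a small graph the costs may have long encodings. Following Marx and
V\'egh~\cite{MV15} and Etscheid et al.~\cite{EKMR17}, we shorten them with a
theorem of Frank and Tardos. It plays no part in bounding the size of the graph.

\begin{lemma}[\cite{FT87}]\label{lem:ft}
Given $a\in\mathbb{Q}^r$ and a positive integer~$M$, one can compute in
polynomial time a vector $\bar a\in\mathbb{Z}^r$ with
$\|\bar a\|_\infty\le2^{4r^3}M^{r(r+2)}$ such that
$\sign(\bar a\cdot b)=\sign(a\cdot b)$ for all $b\in\mathbb{Z}^r$ with
$\|b\|_1\le M-1$.
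\end{lemma}

\section{The Polynomial Kernels}\label{sec:kernels}

We treat DPGGD and DCPGGD together. For DPGGD, the checks that the remaining
graph is connected can be skipped. Let $k=k_v+k_e$. Instances with a negative
budget or with $k=0$ are trivial, so we exclude them.

There is no need to put an edge in~$D$ if one of its ends is in~$U$. We therefore
define a \emph{solution} to be a pair $(U,D)$ with $D\subseteq E(G-U)$ that meets
all requirements of the problem. As weights are positive integers, every
solution has $|U|+|D|\le k$. In terms of the \emph{surplus}
$s(v)=d(v)-\delta(v)$, the degree requirement reads
\begin{equation}\label{eq:deg}
|N(v)\cap U|+d_D(v)=s(v)\qquad\text{for all }v\in V(G)\setminus U.
\end{equation}
From now on we describe an instance by a function $s\colon V(G)\to\mathbb{Z}$
instead of~$\delta$. \emph{When we modify the graph, every remaining vertex keeps
its surplus.} We return to target degrees at the very end.

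A set $X\subseteq V(G)$ is a \emph{core} if every vertex $v\notin X$ has
$s(v)\in\{0,1,2,3\}$ and satisfies
\begin{equation}\label{eq:core}
|N(v)\cap X\cap U|\ge s(v)\qquad\text{for every solution }(U,D).
\end{equation}
The vertex sets of the components of $G-X$ are called \emph{pieces}. A pair
$(U,D)$ \emph{avoids} a piece if the piece is disjoint from $U\cup V(D)$.

\begin{observation}\label{obs:pieces}
Let~$X$ be a core, $K$ a piece and $(U,D)$ a solution. Then either
$K\subseteq U$ or $(U,D)$ avoids~$K$.
\end{observation}

\begin{proof}
If $v\in K\setminus U$, then \eqref{eq:deg} and~\eqref{eq:core} force $d_D(v)=0$
and $N(v)\cap U\subseteq X$. In particular, the neighbours of~$v$ in~$K$ also lie
in $K\setminus U$. The claim follows because~$K$ is connected.\qed
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:core}
In polynomial time one can either find a core of size $O(k^4)$ or conclude that
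there is no solution.
\end{lemma}

\begin{proof}
Orient~$G$ by Lemma~\ref{lem:orient}. Let $N^+(v)$ be the set of out-neighbours
of~$v$, and let $N^+(A)=\bigcup_{a\in A}N^+(a)$. For a solution $(U,D)$, put
$Z=U\cup N^+(U)\cup V(D)$, so that $|Z|\le4|U|+2|D|\le4k$. A vertex outside~$Z$
has no in-neighbour in~$U$ and meets no edge of~$D$. Hence~\eqref{eq:deg} gives
\begin{equation}\label{eq:out}
s(a)=|N^+(a)\cap U|\qquad\text{for all }a\in V(G)\setminus Z.
\end{equation}
Let~$B$ be the set of vertices whose surplus is not in $\{0,1,2,3\}$.
By~\eqref{eq:out}, every solution has $B\subseteq Z$. So if $|B|>4k$, we report
that there is no solution.

Otherwise let $t=5k+1$. For vertex sets $A$ and~$Y$, write
$A(Y)=\{a\in A\mid Y\subseteq N^+(a)\}$. For each $i\in\{0,1,2,3\}$, choose an
inclusion-maximal set~$A_i$ of vertices of surplus~$i$ such that
\begin{equation}\label{eq:cap}
|A_i(Y)|\le t^{4-|Y|}\qquad\text{for all }Y\subseteq V(G).
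\end{equation}
This can be done greedily in polynomial time, since adding a vertex~$v$ affects
only the at most eight sets $Y\subseteq N^+(v)$. Let
\[
X=B\cup\bigcup_{i=0}^3\bigl(A_i\cup N^+(A_i)\bigr).
\]
Taking $Y=\emptyset$ in~\eqref{eq:cap} gives $|A_i|\le t^4$, and so
$|X|\le4k+16t^4$.

To see that~$X$ is a core, let $v\notin X$. Then $i=s(v)$ lies in $\{0,1,2,3\}$.
As~$v$ cannot be added to~$A_i$, some $Y\subseteq N^+(v)$ has
$|A_i(Y)|=t^{4-|Y|}$. In particular $A_i(Y)\ne\emptyset$, so
$Y\subseteq N(v)\cap X$. Now take any solution $(U,D)$, with~$Z$ as above. At
most~$4k$ members of $A_i(Y)$ lie in~$Z$. Each $u\in U\setminus Y$ is an
out-neighbour of at most $t^{3-|Y|}$ members, by~\eqref{eq:cap} applied to
$Y\cup\{u\}$. Since $|Y|\le3$, we have
\[
4k+k\,t^{3-|Y|}\le5k\,t^{3-|Y|}<t^{4-|Y|}.
\]
Hence some $a\in A_i(Y)\setminus Z$ has no out-neighbour in $U\setminus Y$.
By~\eqref{eq:out},
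\[
s(v)=s(a)=|N^+(a)\cap U|=|Y\cap U|\le|N(v)\cap X\cap U|,
\]
which is~\eqref{eq:core}.\qed
\end{proof}

Fix a core~$X$. The \emph{profile} of a vertex $v\notin X$ is the pair
$(N(v)\cap X,\,s(v))$. Let $P(K)$ be the set of profiles that occur in a
piece~$K$, and note that $P(K)$ determines~$N(K)$. If $(U,D)$ avoids~$K$, then for
$v\in K$ equation~\eqref{eq:deg} becomes $|N(v)\cap X\cap U|=s(v)$. This shows the
following.

\begin{observation}\label{obs:profile}
If a pair $(U,D)$ avoids a piece~$K$, then whether~\eqref{eq:deg} holds for all
$v\in K$ depends only on $U\cap X$ and~$P(K)$.
\end{observation}

A piece~$K$ is \emph{light} if $w(K)\le k$ and \emph{heavy} otherwise. Two pieces
$K$ and~$K'$ have the same \emph{type} if $P(K)=P(K')$ and either
\begin{itemize}
\item both are heavy, or
\item both are light, $w(K)=w(K')$, and $|N(x)\cap K|=|N(x)\cap K'|$ for all
$x\in X$.
\end{itemize}
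We use two reduction rules.

\begin{quote}
{\bf Piece deletion rule.} If there are $k+3$ pieces of the same type, choose
among them a piece~$K$ of largest cost $c(K)$ and remove it from~$G$.
\end{quote}

\begin{quote}
{\bf Twin contraction rule.} If distinct vertices $u,v$ of a heavy piece~$K$ have
the same profile, remove all edges between $v$ and~$X$. Then contract~$v$ into a
neighbour $z\in K$, which keeps its name and surplus. Give weight $k+1$ and
cost~$1$ to the vertices of $K\setminus\{v\}$ and to all edges incident to them.
\end{quote}

\noindent
Neither rule changes the budgets.

\begin{lemma}\label{lem:safe}
Each rule produces an equivalent instance in which~$X$ is again a core.
\end{lemma}

\begin{proof}
For each rule we show that
\begin{enumerate}[(a)]
\item every solution of the new instance is a solution of the old one, and
\item if the old instance has a solution, then so does the new one.
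\end{enumerate}
The remaining vertices outside~$X$ keep their profiles, so~(a) also implies
that~$X$ is still a core.

\medskip
\noindent
{\bf Piece deletion.} A vertex or an edge meets at most one piece. Thus a
solution of either instance avoids at least two of the $k+2$ pieces in the rule
other than~$K$. For the solution under discussion, call two such pieces $K_1$
and~$K_2$.

For~(a), let $(U,D)$ be a solution of the new instance. In~$G$ it avoids~$K$.
Equation~\eqref{eq:deg} is unchanged outside~$K$. It holds on~$K$ by
Observation~\ref{obs:profile}, because it holds on~$K_1$. If $G-K-U-D$ is
connected, then it has a path from $K_1$ to~$K_2$, and so it contains a vertex of
$N(K_1)=N(K)$. Therefore $G-U-D$ is connected too.

For~(b), let $(U,D)$ be a solution of the old instance and let $H=G-U-D$. If the
solution avoids~$K$, put $U'=U$ and $L=K$. If not, then $K\subseteq U$ by
Observation~\ref{obs:pieces}, so~$K$ is light, and we put
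$U'=(U\setminus K)\cup K_1$ and $L=K_1$. In both cases $D\subseteq E(G-K-U')$ and
\[
G-K-U'-D=H-L.
\]
By the definition of types, $w(U')=w(U)$, and each vertex of $H-L$ has as many
neighbours in~$U'$ as it had in~$U$. By the choice of~$K$, we have
$c(U')\le c(U)$. So $(U',D)$ respects the budgets and satisfies~\eqref{eq:deg} in
$G-K$. Finally, $K_2$ is connected in $H-L$, and $K_2$ and~$L$ have the same
neighbourhood $N(K)\setminus U$ in~$H$. A path of~$H$ with both ends outside~$L$ can
therefore be rerouted through~$K_2$ each time it visits~$L$. Hence $H-L$ is
connected if~$H$ is.

\medskip
\noindent
{\bf Twin contraction.} Let~$G'$ be the new graph. The set $K'=K\setminus\{v\}$ is
a piece of~$G'$, and $P(K')=P(K)$ because~$u$ remains. Old solutions avoid~$K$ by
Observation~\ref{obs:pieces}, as~$K$ is heavy. New solutions avoid~$K'$ because of
the new weights. So in both instances we need only consider pairs $(U,D)$ taken
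from the graph $G-K=G'-K'$, where weights and costs are unchanged.

For such a pair, \eqref{eq:deg} is the same condition in both instances:
outside~$K$ nothing in it has changed, and on $K$ and~$K'$ we apply
Observation~\ref{obs:profile}. Moreover, contracting~$K$ to a vertex in $G-U-D$ and
contracting~$K'$ to a vertex in $G'-U-D$ give the same graph. So $G-U-D$ is
connected if and only if $G'-U-D$ is. The two instances therefore have the same
solutions.\qed
\end{proof}

It remains to count the vertices that survive the rules.

\begin{theorem}\label{thm:main}
Both {\rm DPGGD} and {\rm DCPGGD} admit polynomial kernels for the parameter
$k=k_v+k_e$. More precisely, in polynomial time one can either solve an instance
or compute an equivalent one, with the same $k_v$ and~$k_e$, whose graph is a minor
of~$G$ on $O(k^9)$ vertices and whose encoding length is polynomial in~$k$.
\end{theorem}

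\begin{proof}
Apply Lemma~\ref{lem:core}, and suppose that it returns a core~$X$. Apply the two
rules for as long as possible. Each application takes polynomial time and gives a
minor with fewer vertices. So the process ends in polynomial time with a planar
graph, and by Lemma~\ref{lem:safe} the final instance is equivalent to the
original one.

A light piece has at most~$k$ vertices. The vertices of a heavy piece~$K$ now have
distinct profiles. By Lemma~\ref{lem:euler}(ii), applied to the set~$N(K)$ and the
single vertices of~$K$, there are at most $4(6|N(K)|+1)$ such profiles. Thus every
piece satisfies
\[
|K|\le k+24|N(K)|+4.
\]
By Lemma~\ref{lem:euler}(i), the pieces with $|N(K)|\ge3$ therefore contain
$O(k|X|)$ vertices in total.

Each piece with $|N(K)|\le2$ has $O(k)$ vertices, and by
Lemma~\ref{lem:euler}(ii) at most $6|X|+1$ sets occur as~$N(K)$. Fix one of them.
It allows at most~$16$ profiles, and so at most $2^{16}$ sets~$P(K)$. The type of a
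light piece further records $w(K)$ and the numbers $|N(x)\cap K|$ for $x\in N(K)$,
which are at most three numbers in $\{1,\ldots,k\}$. This gives $O(k^3)$ types, and
each type has at most $k+2$ pieces. Altogether the graph has
$O(k^5(|X|+1))=O(k^9)$ vertices. Being planar, it has $O(k^9)$ edges.

We finish by writing down the numbers. Set $\delta(v)=d(v)-s(v)$ if
$0\le s(v)\le d(v)$, where $d(v)$ is the degree in the final graph. Any other
vertex~$v$ cannot satisfy~\eqref{eq:deg} and has to be deleted, which we express by
setting $\delta(v)=d(v)+1$. Lower all weights above $k+1$ to $k+1$. Apply
Lemma~\ref{lem:ft} with $M=k+2$ to the vector formed by all costs and~$C$, which
has $r=O(k^9)$ entries. The new entries are non-negative and have $O(k^{27})$ bits
each. A set of at most~$k$ vertices and edges meets the new cost bound exactly when
it met the old one. Hence the solutions are unchanged, and the encoding length is
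polynomial in~$k$.\qed
\end{proof}

\section{Conclusions}

We have obtained the two kernelization theorems of Dabrowski et
al.~\cite{DGHPT17} from a single algorithm, with an explicit bound on the kernel
size. Planarity was used only in Lemmas~\ref{lem:orient} and~\ref{lem:euler} and
through closure under minors.

For this reason, the argument gives polynomial kernels on every minor-closed class
that excludes a complete graph, say on~$h$ vertices. By a theorem of
Mader~\cite{Mader67}, there is an integer $\ell\ge1$ such that every $n$-vertex
graph in the class has at most $\ell n$ edges. Lemmas~\ref{lem:orient}
and~\ref{lem:core} then hold with out-degrees and surpluses up to~$\ell$, with
$t=(\ell+2)k+1$ and with exponent $\ell+1-|Y|$ in~\eqref{eq:cap}. They give a
core~$X$ of size $O(k^{\ell+1})$, and Lemma~\ref{lem:safe} is unchanged. As there is
no $K_{h,h}$ minor, any~$h$ vertices of~$X$ lie in the neighbourhoods of fewer
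than~$h$ pieces, and of fewer than~$h$ vertices. So there are $O((|X|+1)^h)$
profiles and $O(|X|^h)$ pieces with at least~$h$ neighbours, while the other pieces
have $O((|X|+1)^{h-1}k^h)$ types. All these bounds are polynomial in~$k$.

We have not tried to optimize the exponent~$9$. It would be interesting to know
whether the two planar problems have kernels with a linear or quadratic number of
vertices.

\end{document}
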